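\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{a}}
\newcommand{\hi}{\overline{a}}

\title{A Short Proof of Robust Optimality\\ with a Non-contractible Outsider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{li2025} finds the most profitable way to make a given outcome the unique equilibrium when a principal can contract with an agent but not with the outsider against whom he plays. I give a short, self-contained proof of this theorem, for pure and mixed outcomes alike and with no added assumption. The bound on the principal's payoff comes from inspecting one plan of an arbitrary contract: the plan with the \emph{largest discount} relative to the candidate price schedule. Undesired equilibria are found by truncating the contract at a plan. These two steps replace the dual problems, the envelope formula, and the case analysis of the original proof. The characterization of implementable outcomes follows at no extra cost.
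\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A contract binds those who sign it, but its value often depends on someone who does not. A government can subsidize a domestic firm, for example, without having any say over the firm's foreign rival. What the firm will accept then depends on what it expects of the rival, and one contract may support several equilibria. A principal who wants to be sure of the outcome must pay to remove the unwanted ones.

\citet[Theorem 1]{li2025} determines exactly how much she must pay. His optimal contract is a menu that leads the agent from the outside option up to the target. Each increment of action is priced at the strongest incentive that the outsider's reply to any lower action can create, capped by the incentive at the target. The proof introduces a pair of dual optimization problems, derives an envelope formula for the dual value, and constructs undesired equilibria through a case analysis of the plans that the agent might choose. In all, it takes four claims, eight lemmas, and two propositions.

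This paper proves the same theorem by a direct comparison. Take any contract that uniquely implements the target, and pick the plan whose price lies furthest below Li's price schedule. Against the outsider decision that the schedule uses to price this plan's action, the plan is optimal, because it maximizes both the agent's payoff under the schedule and the discount. If that decision gave weaker incentives than the target does, I could delete all plans with higher actions, take any equilibrium of what remains, and obtain an undesired equilibrium of the whole contract. So the plan is priced at the target's incentives. Its availability then leaves the agent at least as well off in equilibrium as he would be under the schedule. This is the upper bound.

The same truncation shows which mixed outcomes can be implemented. To show that the bound is tight, I use Li's perturbation of the optimal contract. Against any expectation that is too pessimistic, I name one offered action that beats all lower ones. This avoids treating the gaps and the accumulation points of the menu separately.

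\emph{Outline.} Section \ref{model} recalls the model. Section \ref{implementation} develops the comparison and states the theorem. Section \ref{discussion} relates the steps to those of the original proof. All proofs are given in full in the Appendix.

\paragraph{Literature review}
The closest work is \citet{li2025}, which contains the only earlier proof that I know. The model, the theorem, the optimal contract, and its perturbation are his. So are the implementability conditions in Claim \ref{conditions} and the insight, recorded in his Lemmas 6 and 8, that undesired equilibria can be located on a specified side of a plan. My Claim \ref{truncation} is a version of those lemmas without dual objects. My contribution lies in the proofs, chiefly the largest-discount argument for Proposition \ref{bound} and the truncation argument for Claim \ref{truncation}. None of Li's results is used as an input.

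The problem belongs to the literature on unique implementation with externalities that follows \citet{segal2003} and \citet{winter2004}, where unwanted equilibria are removed one after another by profitable deviations. \citet{ganli2025} apply this logic to the beliefs of a labor market that is not party to the contract.

The individual devices have familiar ancestors. Pricing a monotone assignment by integrating marginal values is standard in screening \citep{mussarosen1978}. Shifting a test function until it touches a given object, and arguing at the point of contact, is the usual comparison technique for viscosity solutions \citep{crandalllions1983}. Restricting a game to an interval of strategies is common in the theory of supermodular games \citep[see][]{milgromroberts1990}, although the game here need not be supermodular. Finally, equilibrium existence is a special case of \citet{glicksberg1952}. I include the well-known one-dimensional argument for it.

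\section{Model}\label{model}

The setting is that of \citet{li2025}. An agent (he) takes an action $a\in A=[a_0,a_{\max}]$, and an outsider takes a decision $\rho$ in a compact interval $R$. The agent, the outsider, and the principal (she) have utilities $u_A$, $u_O$, and $u_P$ on $A\times R$. A \emph{plan} is a pair $(a,t)$ of an action and a payment to the principal. A \emph{menu} is a nonempty compact set of plans. A \emph{contract} is a menu that contains the null plan $(a_0,0)$.

\paragraph{Timing and payoffs}
The principal announces a contract $M$. Simultaneously, the agent then selects $(a,t)\in M$ and the outsider selects $\rho$. The agent receives $u_A(a,\rho)-t$, the outsider $u_O(a,\rho)$, and the principal $u_P(a,\rho)+t$. A plan is \emph{optimal against} $\rho$ if it maximizes $u_A(a,\rho)-t$ on the menu.

\paragraph{Equilibrium and robust solution}
Under the assumptions below, the outsider has a unique best reply $r(\beta)$ to each mixed strategy $\beta\in\Delta(M)$. It depends only on the distribution of actions, so I also write $r(\alpha)$ for $\alpha\in\Delta(A)$ and $r(a)$ for $a\in A$. A Nash equilibrium can therefore be identified with a strategy $\beta$ such that every plan in $\supp\beta$ is optimal against $r(\beta)$. I use this definition for every menu. A strategy $\beta$ \emph{plays} $a$ if some plan in $\supp\beta$ has action $a$. By compactness, the played actions form the support of the action distribution of $\beta$.

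Let $\mathcal M_U(\alpha)$ be the set of contracts that have exactly one equilibrium and whose equilibrium has action distribution $\alpha$. For such a contract, $U_P(M)$ is the principal's expected equilibrium payoff. Let $\mathcal A_{FI}$ be the set of \emph{fully implementable} $\alpha$, those with $\mathcal M_U(\alpha)\neq\emptyset$.

\begin{definition}
For $\alpha\in\mathcal A_{FI}$, the \emph{maximal payoff guarantee} is $U_P^*(\alpha):=\sup_{M\in\mathcal M_U(\alpha)}U_P(M)$. A contract is \emph{robustly optimal for inducing $\alpha$} if it is the Hausdorff limit of contracts $M_n\in\mathcal M_U(\alpha)$ with $U_P(M_n)\to U_P^*(\alpha)$.
\end{definition}

\subsection{Assumptions}

The three utilities and the marginal utility $m:=\partial u_A/\partial a$ are continuous, and $u_O$ is strictly concave in $\rho$. (Li assumes twice differentiability, which implies these continuity requirements.) By the maximum theorem, $r(a)$ is continuous in $a$, and the reply to a mixture of two given actions is continuous in the mixing weight.\footnote{I use the maximum theorem only in this form: if $f$ is continuous on a product $X\times Y$ of compact metric spaces, then $\max_y f(x,y)$ is continuous in $x$, and so is the maximizer if it is always unique. A maximum over $a'\in[a_0,a]$ is covered by writing $a'=\min\{y,a\}$ with $y\in A$.}

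Write $\rho\succsim\rho'$ if $m(a,\rho)\geq m(a,\rho')$ for all $a$, with strict part $\succ$ and indifference $\sim$. This is Li's \emph{order of agent incentives}. The symbols $\leq$ and $\geq$ keep their usual meaning for real numbers. Li's two assumptions are maintained throughout.

\begin{assumption}[Ranked incentives]\label{ranked}
The order $\succsim$ is complete, and if $\rho\succ\rho'$, then $m(a,\rho)>m(a,\rho')$ at every $a$.
\end{assumption}

\begin{assumption}[Intuitive mixture]\label{mixture}
If $\rho_1\leq\rho\leq\rho_2$, then $\rho\succsim\rho_1$ or $\rho\succsim\rho_2$.
\end{assumption}

A function $h:R\to\mathbb R$ \emph{represents} $\succsim$ if $\rho\succsim\rho'$ is equivalent to $h(\rho)\geq h(\rho')$. By Assumption \ref{ranked}, $m(a,\cdot)$ is a continuous representation for each $a$. Integrating $m$ gives the \emph{single-crossing property}: for $a<a'$,
\begin{equation}\label{sc}
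\rho\mapsto u_A(a',\rho)-u_A(a,\rho)\quad\text{represents }\succsim.
\end{equation}
In particular, if $\rho\sim\rho'$, then $u_A(\cdot,\rho)-u_A(\cdot,\rho')$ is constant, so the same plans are optimal against $\rho$ and $\rho'$.

\section{Optimal Implementation}\label{implementation}

Section \ref{comparison} bounds what the principal can charge. Section \ref{main} shows that the bound is tight.

\subsection{A Comparison Approach to the Upper Bound}\label{comparison}

I begin with two elementary facts.

\begin{claim}\label{basic}
\textup{(i)} Every menu has an equilibrium. \textup{(ii)} Every strategy $\beta$ plays some action $b$ with $r(b)\precsim r(\beta)$.
\end{claim}

The next claim is my only source of undesired equilibria. It is proved by deleting the plans on one side of $b$ and checking that they are not missed.

\begin{claim}\label{truncation}
Let $(b,t)$ be optimal against $\rho$ in a menu $M$. If $r(b)\precsim\rho$, then $M$ has an equilibrium that plays no action above $b$. If $r(b)\succsim\rho$, then $M$ has an equilibrium that plays no action below $b$.
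\end{claim}

Now fix $\alpha\in\mathcal A_{FI}$, and put $\lo:=\min\supp\alpha$ and $\hi:=\max\supp\alpha$. Applied to the equilibrium plans themselves, Claim \ref{truncation} restricts the shape of $\alpha$.

\begin{claim}\label{conditions}
Every $\alpha\in\mathcal A_{FI}$ satisfies the following conditions:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\supp\alpha=\{\lo,\hi\}$, where possibly $\lo=\hi$;
\item $r(\lo)\succsim r(\alpha)\succsim r(\hi)$;
\item $\alpha$ is the only $\alpha'\in\Delta(\supp\alpha)$ with $r(\alpha')\sim r(\alpha)$.
\end{enumerate}
\end{claim}

I next define Li's price schedule, extended to all of $A$. Let $\overline r(a)$ be a $\succsim$-greatest element of $\{r(a'):a'\in[a_0,a]\}$. For $a<\lo$, let $r^*(a)$ be the $\succsim$-smaller of $\overline r(a)$ and $r(\alpha)$. For $a\geq\lo$, let $r^*(a):=r(\alpha)$. The choice among equivalent decisions is immaterial. Since $r(\lo)\succsim r(\alpha)$, one formula covers both ranges: for every continuous representation $h$ and all $a\in A$,
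\begin{equation}\label{running}
h(r^*(a))=\min\Big\{\max_{a'\in[a_0,a]}h(r(a')),\ h(r(\alpha))\Big\}.
\end{equation}
Thus $h\circ r^*$ is continuous and nondecreasing. Taking $h=m(a,\cdot)$ shows that $m(a,r^*(a))$ is also continuous in $a$. The \emph{schedule} is
\[
t^*(a):=\int_{a_0}^{a}m(s,r^*(s))\,ds,\qquad a\in A.
\]
For any $b\in A$, the derivative of $u_A(a,r^*(b))-t^*(a)$ in $a$ is $m(a,r^*(b))-m(a,r^*(a))$, which is nonnegative for $a<b$ and nonpositive for $a>b$. Hence
\begin{equation}\label{ic}
b\ \text{ maximizes }\ u_A(\cdot,r^*(b))-t^*(\cdot)\ \text{ on }A.
\end{equation}

For $a\geq\lo$, one has $t^*(a)=t^*(\lo)+u_A(a,r(\alpha))-u_A(\lo,r(\alpha))$. So if the principal induces $\alpha$ at the scheduled prices, she earns
\begin{equation}\label{value}
\int_A\big[u_P(a,r(\alpha))+t^*(a)\big]\,d\alpha(a)=U_0(\alpha)+\overline T(\alpha),
\end{equation}
where, in Li's notation,
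\begin{align*}
U_0(\alpha)&:=\int_A\big[u_P(a,r(\alpha))+u_A(a,r(\alpha))\big]\,d\alpha(a)-u_A(\lo,r(\alpha)),\\
\overline T(\alpha)&:=t^*(\lo)=\int_{a_0}^{\lo}\min\big\{m(s,\overline r(s)),\,m(s,r(\alpha))\big\}\,ds.
\end{align*}
She cannot earn more.

\begin{proposition}\label{bound}
If $M\in\mathcal M_U(\alpha)$, then every plan $(a,t)$ in the support of its equilibrium satisfies $t\leq t^*(a)$. Consequently, $U_P^*(\alpha)\leq U_0(\alpha)+\overline T(\alpha)$.
\end{proposition}

To picture the proof, lower the graph of $t^*$ until no plan of $M$ lies beneath it and some plan still touches it. Property \eqref{ic} passes to the touching plan, and Claim \ref{truncation} restricts where the contact can occur.

\subsection{Main Result: The Optimal Contract}\label{main}

Li's contract offers the following actions at the scheduled prices:
\[
A^*:=\{a_0\}\cup\{a<\lo:r(a)\sim r^*(a)\}\cup\supp\alpha,\qquad
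M^*(\alpha):=\{(a,t^*(a)):a\in A^*\}.
\]

\begin{theorem}[\citealp{li2025}]\label{theorem}
For every $\alpha\in\mathcal A_{FI}$, the contract $M^*(\alpha)$ is robustly optimal for inducing $\alpha$, and $U_P^*(\alpha)=U_0(\alpha)+\overline T(\alpha)$.
\end{theorem}

The proof lowers the marginal price by $\varepsilon$ below $\lo$ and shows that $\alpha$ becomes the unique equilibrium. The main case is an expectation $\rho\prec r(\alpha)$. The agent then goes at least as far as the first action whose reply exceeds $\rho$ by a small margin. Every action he might choose thus draws a reply stronger than $\rho$, so the expectation cannot be correct.

The construction of the perturbed contract, and the proof that it implements $\alpha$, use $\alpha\in\mathcal A_{FI}$ only through the three conditions of Claim \ref{conditions}. They therefore also yield Proposition 2 of \citet{li2025}.

\begin{corollary}
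A distribution $\alpha\in\Delta(A)$ is fully implementable if and only if it satisfies conditions \textup{(i)--(iii)} of Claim \ref{conditions}.
\end{corollary}

\section{Discussion}\label{discussion}

\paragraph{Where the proof is shortened}
The original upper bound describes an arbitrary contract at every action below the target. It attaches a set of dual replies to each action, proves that these sets are monotone and order-convex, bounds them, and integrates. Here only the candidate schedule is ever differentiated, and the arbitrary contract is examined at one plan. The original proof also builds an undesired equilibrium explicitly, by locating two adjacent plans between which the agent mixes. Here any equilibrium of the truncated menu will do. Truncation makes no distinction between finite and infinite menus, or between pure and mixed equilibria.

\paragraph{Scope}
As in \citet{li2025}, Assumption \ref{mixture} is needed only to attain the bound. It enters through Claim \ref{basic}(ii), which is used once, in the last case of the proof of Theorem \ref{theorem}. I do not revisit Li's results on the choice of the target outcome or his full-access extension.

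\appendix
\section{Appendix}

\subsection{Proof of Claim \ref{basic}}

(i) Let $R^+$ be the set of $\rho\in R$ against which some optimal plan has an action $b$ with $r(b)\geq\rho$. Define $R^-$ likewise with $r(b)\leq\rho$. Both sets are closed, by continuity and the compactness of the menu. They cover $R$, with $\min R\in R^+$ and $\max R\in R^-$. Since $R$ is connected, they share a point $\rho$. So there are plans optimal against $\rho$ whose actions satisfy $r(b)\leq\rho\leq r(b')$. By the intermediate value theorem, some mixture $\beta$ of these two plans has $r(\beta)=\rho$, and it is an equilibrium.

(ii) Let $\rho_1$ and $\rho_2$ be the smallest and largest values of $r(b)$ over the played actions $b$. For each played $b$, strict concavity makes $u_O(b,\cdot)$ strictly increasing to the left of $\rho_1$ and strictly decreasing to the right of $\rho_2$. The same holds for the average under $\beta$, so $\rho_1\leq r(\beta)\leq\rho_2$. Now apply Assumption \ref{mixture}. \qed

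\subsection{Proof of Claim \ref{truncation}}

Suppose $r(b)\precsim\rho$. Delete from $M$ all plans with actions above $b$, and let $\beta$ be an equilibrium of the remaining menu, which still contains $(b,t)$.

If $r(\beta)\succ\rho$, then by \eqref{sc}, $(b,t)$ is strictly better against $r(\beta)$ than every plan with a lower action. So $\beta$ plays only $b$, and $r(\beta)=r(b)\precsim\rho$, a contradiction. Hence $r(\beta)\precsim\rho$. By \eqref{sc} again, no deleted plan is better than $(b,t)$ against $r(\beta)$. The plans in $\supp\beta$ are at least as good as $(b,t)$, so $\beta$ is an equilibrium of $M$.

The second statement follows by reversing both the order of actions and $\succsim$. \qed

\subsection{Proof of Claim \ref{conditions}}

Take $M\in\mathcal M_U(\alpha)$. Each $b\in\supp\alpha$ is the action of a plan that is optimal against $r(\alpha)$. The only equilibrium of $M$ plays both $\lo$ and $\hi$, so Claim \ref{truncation} gives
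\[
b<\hi\ \Longrightarrow\ r(b)\succ r(\alpha),\qquad\qquad b>\lo\ \Longrightarrow\ r(b)\prec r(\alpha).
\]
This proves (i). It also proves (ii) when $\lo<\hi$, and (ii) is trivial when $\lo=\hi$. If $\alpha'\in\Delta(\supp\alpha)$ has $r(\alpha')\sim r(\alpha)$, the same plans are optimal against $r(\alpha')$. Mixing them according to $\alpha'$ is then an equilibrium, so $\alpha'=\alpha$. \qed

\subsection{Proof of Proposition \ref{bound}}

Let $(b,t_b)$ maximize the discount $t^*(a)-t$ over $(a,t)\in M$. The null plan has discount zero, so $t_b\leq t^*(b)$. Against $r^*(b)$, a plan $(a,t)$ gives the agent
\[
\big[u_A(a,r^*(b))-t^*(a)\big]+\big[t^*(a)-t\big].
\]
The plan $(b,t_b)$ maximizes the first bracket by \eqref{ic}, and the second by choice. It is therefore optimal against $r^*(b)$.

If $r^*(b)\prec r(\alpha)$, then $b<\lo$ and $r^*(b)\sim\overline r(b)\succsim r(b)$. Claim \ref{truncation} would give an equilibrium that plays no action above $b$, contradicting $M\in\mathcal M_U(\alpha)$. Hence $r^*(b)\sim r(\alpha)$, and \eqref{ic} holds with $r(\alpha)$ in place of $r^*(b)$. Every plan $(a,t)$ in the support of the equilibrium thus satisfies
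\[
u_A(a,r(\alpha))-t\ \geq\ u_A(b,r(\alpha))-t_b\ \geq\ u_A(b,r(\alpha))-t^*(b)\ \geq\ u_A(a,r(\alpha))-t^*(a).
\]
So $t\leq t^*(a)$, and \eqref{value} gives the payoff bound. \qed

\subsection{Proof of Theorem \ref{theorem}}

For $\varepsilon>0$, put
\[
t_\varepsilon(a):=t^*(a)-\varepsilon\big(\min\{a,\lo\}-a_0\big),\qquad M_\varepsilon:=\{(a,t_\varepsilon(a)):a\in A^*\}.
\]
The set $A^*$ is compact, because it contains $\lo$ and because $h\circ r$ and $h\circ r^*$ are continuous for any continuous representation $h$. So $M_\varepsilon$ and $M^*(\alpha)$ are contracts, at Hausdorff distance at most $\varepsilon(\lo-a_0)$. I show that $M_\varepsilon\in\mathcal M_U(\alpha)$. Then \eqref{value} gives
\[
U_P(M_\varepsilon)=U_0(\alpha)+\overline T(\alpha)-\varepsilon(\lo-a_0),
\]
and the theorem follows from Proposition \ref{bound} by letting $\varepsilon\to0$.

Identify each plan of $M_\varepsilon$ with its action. Against $\rho$, the agent maximizes over $A^*$ the continuous function $W(a):=u_A(a,\rho)-t_\varepsilon(a)$, whose derivative is
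\[
W'(a)=\begin{cases}
m(a,\rho)-m(a,r^*(a))+\varepsilon & \text{if }a<\lo,\\
m(a,\rho)-m(a,r(\alpha)) & \text{if }a>\lo.
\end{cases}
\]
If $\rho\succsim r(\alpha)$, then $W$ is strictly increasing on $[a_0,\lo]$, since $r^*(a)\precsim r(\alpha)$. On $[\lo,\hi]$, it is constant, strictly increasing, or strictly decreasing according as $\rho\sim r(\alpha)$, $\rho\succ r(\alpha)$, or $\rho\prec r(\alpha)$. In particular, the optimal actions against $r(\alpha)$ are those in $\supp\alpha$, so $\alpha$ is an equilibrium. Now let $\beta$ be any equilibrium, and set $\rho:=r(\beta)$.

\medskip\noindent\emph{Case 1: $\rho\sim r(\alpha)$.} Then $\beta\in\Delta(\supp\alpha)$, so $\beta=\alpha$ by Claim \ref{conditions}(iii).

\medskip\noindent\emph{Case 2: $\rho\succ r(\alpha)$.} Then $\beta$ plays only $\hi$, so $\rho=r(\hi)\precsim r(\alpha)$ by Claim \ref{conditions}(ii), a contradiction.

\medskip\noindent\emph{Case 3: $\rho\prec r(\alpha)$.} Then $\beta$ plays no action above $\lo$. Define
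\[
h(\rho'):=\max_{s\in A}\big[m(s,\rho')-m(s,\rho)\big],\qquad \delta:=\min\{\varepsilon,h(r(\alpha))\}.
\]
By Assumption \ref{ranked}, $h$ is a continuous representation of $\succsim$. Since $h(\rho)=0$, one has $\delta>0$. Let $c$ be the least action with $h(r(c))\geq\delta$. It exists, and $c\leq\lo$, because $r(\lo)\succsim r(\alpha)$.

The action $c$ is offered. This is clear if $c\in\{a_0,\lo\}$. Otherwise, continuity gives $h(r(c))=\delta$, and then \eqref{running} gives $h(r^*(c))=\delta$, so $r(c)\sim r^*(c)$. Moreover, for $a<c$, \eqref{running} gives $h(r^*(a))<\delta\leq\varepsilon$, so
\[
W'(a)\geq\varepsilon-h(r^*(a))>0.
\]
Thus $c$ is strictly better than every lower action, and every played action $b$ lies in $A^*\cap[c,\lo]$.

Each such $b$ satisfies $r(b)\succsim r^*(b)$. This holds by \eqref{running} if $b=a_0$, by Claim \ref{conditions}(ii) if $b=\lo$, and by the definition of $A^*$ otherwise. Since $b\geq c$, \eqref{running} yields
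\[
h(r(b))\geq h(r^*(b))\geq\delta>0=h(r(\beta)).
\]
So $r(b)\succ r(\beta)$ for every played $b$, contradicting Claim \ref{basic}(ii).

\medskip Only Case 1 can occur, and hence $M_\varepsilon\in\mathcal M_U(\alpha)$. \qed

\end{document}
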